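\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ii}{{\mathfrak i}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fw}{{\mathfrak w}}
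\newcommand{\fz}{{\mathfrak z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\NB}[1]{\textup{Nil${}_{#1}$-Bohr${}_0$}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multiple recurrence in nilsystems of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host, Kra, and Maass proved that a set of Bohr recurrence is a set of recurrence for every minimal nilsystem. They conjectured that a set of $s$-recurrence for $s$-step nilsystems is a set of $s$-recurrence for nilsystems of every step. We prove this conjecture for $s\leq 3$. For every $s\geq 4$, we reach the same conclusion for sets of pointwise recurrence for nilsystems of step $s^2+2s-5$. Thus the step that must be tested is bounded in terms of the length of the progression alone.
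\end{abstract}

\maketitle

\section{Obstructions to multiple recurrence}

In the dynamical form given by Furstenberg and Weiss~\cite{FW}, van der Waerden's Theorem says that each nonempty open subset of a minimal system is visited by some point at times $0,n,\dots,sn$ with $n\geq1$. A set $R\subset\N$ is a set of $s$-recurrence if $n$ can always be taken in $R$. The classical obstructions come from rotations when $s=1$, and from $s$-step nilsystems in general. Katznelson~\cite{Ka} asked whether there are others for $s=1$, and Huang, Shao, and Ye~\cite{HSY} asked the same for all $s$.

Nilsystems of step larger than $s$ are the first place to look. Host, Kra, and Maass~\cite[Theorem~4.1]{HKM} showed that they give nothing new for $s=1$: a set of recurrence for rotations is a set of recurrence for all minimal nilsystems. They conjectured the analog for every $s$~\cite[Conjecture~5.4]{HKM} and proved it for affine systems. Their theorem on single recurrence has since been complemented by results for skew products~\cite{GKR} and for $\Z^d$-Weyl systems~\cite{DHM}. It also follows from the decay of correlations orthogonal to the Kronecker factor, which is now known in all ergodic nilsystems~\cite{ARS,FK}.

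For $s\geq 2$, the structure theory of correlation sequences~\cite{BHK} shows that $s$-step nilsystems control multiple return times outside a set of zero Banach density~\cite[Theorem~A]{HSY}. A set of recurrence may have zero Banach density, and so the difficulty lies in this exceptional set. Alweiss~\cite{Al} (see also~\cite{Gr}) showed that it cannot be removed for general systems, already for $s=2$, even if nilsystems of all steps are used as tests. The approach through decay of correlations also breaks down. Disproving a conjecture of Frantzikinakis and Kuca~\cite{FK}, Shalom~\cite{Sh1} found functions on a $3$-step nilsystem that are orthogonal to the $2$-step factor and whose correlations along $0,n,2n$ do not tend to zero. His structure theorem for correlations in nilsystems~\cite{Sh2} again has an error term of density zero.

We show that multiple recurrence in nilsystems is nevertheless controlled, with no exceptional set, by nilsystems whose step depends only on $s$ (Theorem~\ref{th:main}). Step $s^2+2s-5$ suffices for $s\geq4$. For $s\leq 3$ the optimal step $s$ suffices, which proves the conjecture of Host, Kra, and Maass for progressions of length at most four. The conjecture also holds, for every $s$, in nilsystems of step $s+1$. Our arguments do not decide it in the remaining cases.

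The proof does not try to establish decay. We describe the limits of the configurations $(x,T^nx,\dots,T^{sn}x)$ by a Lie algebra of polynomials, and factor out the directions in which the $s+1$ points move independently (Section~\ref{sec:poly}). We have no bound on the step of the remaining system. What we control is the degree of the polynomials, or their order of vanishing at $0$, and this is enough to lift recurrence through the center (Section~\ref{sec:lift}). The estimates are proved in Sections~\ref{sec:four} and~\ref{sec:long}.

\section{Sets of recurrence for nilsystems}

\subsection{Nil-Bohr sets}

A \emph{$t$-step nilsystem} $(X,T)$ is a translation on $X=G/\Gamma$, where $G$ is a nilpotent Lie group of step at most $t$, not necessarily connected, and $\Gamma$ is a discrete cocompact subgroup.

\begin{definition}[\cite{HK1}]
A subset of $\N$ is a \NB{d} \emph{set} if it contains $\{n\in\N\colon T^nx\in U\}$ for some $d$-step nilsystem $(X,T)$, some $x\in X$, and some neighborhood $U$ of $x$.
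\end{definition}

The \NB{d} sets form a filter, since nilsystems are distal and a product of $d$-step nilsystems is a $d$-step nilsystem.

\begin{notation}
For a finite set $S\subset\Z$ and an open set $U\subset X$, put
$$
N_S(U)=\Bigl\{n\in\N\colon\bigcap_{i\in S}T^{-in}U\neq\emptyset\Bigr\}.
$$
We also put
$$
d(s)=\begin{cases}s&\text{if }1\leq s\leq 3,\\ s^2+2s-5&\text{if }s\geq 4.\end{cases}
$$
\end{notation}

A set $R$ is a \emph{set of $s$-recurrence} for a minimal system if it meets $N_{\{0,\dots,s\}}(U)$ for every nonempty open $U$. By~\cite[Corollary~5.3]{HKM}, which rests on~\cite[Theorem~A]{HSY}, $R$ is a set of $d$-recurrence for all minimal $d$-step nilsystems if and only if it meets every \NB{d} set. The latter property is pointwise recurrence for these systems.

\subsection{Multiple return times}

Our main result is the following.

\begin{theorem}
\label{th:main}
Let $s\geq1$ and let $S$ be a set of $s+1$ integers. Let $(X,T)$ be a minimal nilsystem of any step $t$, and let $U\subset X$ be nonempty and open. Then $N_S(U)$ is a \NB{d} set for $d=d(s)$. It is also a \NB{d} set for $d=\max(s,t-1)$.
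\end{theorem}

\begin{corollary}
\label{cor:main}
Let $R\subset\N$ and $s\geq 1$.
\begin{enumerate}
\item\label{it:cor1} If $s\leq 3$ and $R$ is a set of $s$-recurrence for minimal $s$-step nilsystems, then it is a set of $s$-recurrence for all minimal nilsystems.
\item\label{it:cor2} If $R$ meets every \NB{d(s)} set, then it is a set of $s$-recurrence for all minimal nilsystems.
\item If $R$ is a set of $s$-recurrence for minimal $s$-step nilsystems, then it is a set of $s$-recurrence for minimal $(s+1)$-step nilsystems.
\end{enumerate}
\end{corollary}

The case $s=1$ is~\cite[Theorem~4.1]{HKM}. The conclusions of~\eqref{it:cor1} and~\eqref{it:cor2} pass to inverse limits of minimal nilsystems of unbounded step, and then to their minimal proximal extensions by~\cite[Proposition~3.8]{HKM}.

One cannot take $d<s$ in the theorem. Indeed, for $s\geq2$ and irrational $\beta$, the set of $n$ such that $n^s\beta$ is at distance greater than $1/4$ from $\Z$ is a set of $(s-1)$-recurrence for all minimal systems, but not a set of $s$-recurrence for minimal $s$-step nilsystems (see~\cite{FLW} and~\cite[Section~5.2]{HKM}).

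\section{Return times and polynomials}
\label{sec:poly}

\subsection{Divisible sequences}

From now on, we fix $d\geq1$ and an ultrafilter $\omega$ on $\N$ containing every \NB{d} set. A property holds for \emph{almost all} $n$ if it holds on a member of $\omega$. Limits are taken along $\omega$, and all bounds and identities involving $n$ are required only for almost all $n$. Since $\omega$ contains $q\N$ for every $q\geq1$, we have $n\to\infty$.

We work with finite dimensional real vector spaces and nilpotent Lie algebras that carry rational structures, and with the corresponding connected, simply connected groups. A \emph{lattice} is a discrete cocompact subgroup consisting of rational points. We use the following standard facts~\cite[Chapter~5]{CG}. Any two lattices are commensurable. The logarithm of a lattice lies between two additive lattices, and each additive lattice contains the logarithm of a lattice. A lattice induces lattices in rational subgroups and in quotients by rational normal subgroups. The center and the terms of the lower central series are rational.

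\begin{definition}
A sequence $(v_n)$ in a vector space is \emph{divisible} if, for every lattice $\Lambda$, we have $v_n\in\Lambda$ for almost all $n$. A sequence in a group is divisible if its logarithm is.
\end{definition}

Polynomial maps with rational coefficients and no constant term preserve divisibility. In particular, so do products and inverses. A bounded divisible sequence of vectors vanishes for almost all $n$. Applying this in a quotient space gives:

\begin{lemma}
\label{lem:div}
A divisible sequence that stays at bounded distance from a rational subspace belongs to this subspace for almost all $n$.
\end{lemma}

\subsection{A Lie algebra of polynomials}

By a \emph{pair} $(\fg,A)$ we mean a nilpotent Lie algebra $\fg$ with a rational structure, together with an element $A$ lying in no proper rational subalgebra. The quotient of a pair by a rational ideal is a pair. We write $G=\exp\fg$ and $\alpha=\ad A$. The center of $\fg$ is denoted by $\fz$, and its lower central series by $\fg=\fg_1\supset\fg_2\supset\cdots$. Note that
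\begin{equation}
\label{eq:derived}
\text{a rational ideal containing $\alpha\fg$ contains $\fg_2$.}
\end{equation}
Indeed, the center of the quotient is a rational subalgebra containing the image of $A$.

\begin{notation}
Let $\fg[j]$ be the Lie algebra of polynomials $p=\sum_k j^kp_k$ in a real variable $j$, with coefficients in $\fg$ and the pointwise bracket. We identify $\fg$ with the constants and put
$$
\partial p=\frac{dp}{dj},\qquad Bp=\frac{p-p(0)}{j}.
$$
All sequences of polynomials below have bounded degree, so the choice of a norm is immaterial. Define the finite dimensional rational Lie algebras
$$
\fp=\bigoplus_{k\geq1}j^k\fg_k,\qquad \fq=\bigoplus_{k\geq0}j^k\fg_{k+1}.
$$
\end{notation}

The group $P=\exp\fp$ consists of polynomial maps $\R\to G$; it is a version of the Hall--Petresco group (see~\cite{BHK,HK2}). It acts on $\fq$ by the adjoint action, and it contains the elements
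$$
g_n=\exp(njA)=g_1^n.
$$
A \emph{factorization} is a choice of a bounded sequence $\ve_n$ in $P$ and a sequence $\gamma_n$ in some lattice of $P$ such that $g_n=\ve_n\gamma_n$. Factorizations exist for every lattice, by cocompactness. Given one, put
$$
\Phi_n=\Ad(\gamma_n),
$$
an $\R[j]$-linear automorphism of $\fg[j]$. Let $\fw$ be the smallest rational subspace of $\fq$ that contains $\Phi_n\fg$ for almost all $n$, and let $\fl\subset\fq$ be the Lie algebra generated by $\fw$. Evaluation at any value of $j$ maps $\fl$ onto $\fg$. A factorization projects to a factorization of any quotient pair, and $\fw$ and $\fl$ project onto the corresponding spaces.

\begin{definition}
For a nonempty finite set $S\subset\Z$, let $\ii_S$ be the set of $z\in\fg$ with the following property: for each $i\in S$, some element of $\fl$ takes the value $z$ at $i$ and vanishes on $S\setminus\{i\}$. The pair is \emph{$S$-reduced} if $\ii_S=0$.
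\end{definition}

Since the evaluations are onto, $\ii_S$ is a rational ideal. It does not depend on the factorization. Indeed, for a second factorization $g_n=\ve'_n\gamma'_n$, the sequence $\gamma'_n\gamma_n\inv$ is bounded and has bounded denominators, so it equals a fixed rational $\rho\in P$ for almost all $n$. Thus $\fl$ is replaced by $\Ad(\rho)\fl$, and each $\Ad(\rho(i))$ preserves all ideals of $\fg$.

\begin{lemma}
\label{lem:reduced}
Let $(\fg,A)$ be a pair and let $|S|=s+1$.
\begin{enumerate}
\item\label{it:red1} If each of $z,jz,\dots,j^sz$ agrees on $S$ with an element of $\fl$, then $z\in\ii_S$.
\item\label{it:red2} The quotient $\fg/\ii_S$ is $S$-reduced.
\item\label{it:red3} If $\fg$ is $S$-reduced, then so is $\fg/\fz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\eqref{it:red1} is Lagrange interpolation. Part~\eqref{it:red2} holds because every function $S\to\ii_S$ is the restriction of an element of $\fl$.

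For~\eqref{it:red3}, suppose that the image of $z$ belongs to the ideal $\ii_S$ of $\fg/\fz$. Given $i\in S$ and $x\in\fg$, choose $p,q\in\fl$ such that $p(i)\in z+\fz$, $p$ is central on $S\setminus\{i\}$, and $q(i)=x$. Then $[p,q]$ equals $[z,x]$ at $i$ and vanishes on $S\setminus\{i\}$. Hence $[z,x]\in\ii_S=0$ for all $x$, and $z\in\fz$.
\end{proof}

\subsection{Limits of configurations}

The dynamical meaning of $\fl$ comes from the following consequence of the quantitative equidistribution theorem of Green and Tao~\cite[Theorem~2.9]{GT}. It is obtained by applying their theorem to $(h^k)_{k\leq N}$ and letting $N\to\infty$.

\begin{theorem*}[Green and Tao]
Let $L$ be a connected, simply connected nilpotent Lie group, $\Lambda$ a lattice in $L$, and $\eta>0$. There is a finite set of nontrivial continuous homomorphisms $L\to\T$ vanishing on $\Lambda$ such that, if none of them vanishes at $h\in L$, then $\{h^k\Lambda\colon k\in\N\}$ is $\eta$-dense in $L/\Lambda$.
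\end{theorem*}

The next lemma is an instance of the principle that limits of homogeneous sets are homogeneous~\cite{MS}. Similar statements are used for correlation sequences in~\cite{L2,Sh2}.

\begin{lemma}
\label{lem:dense}
Let $\Gamma$ be a lattice of $G$, and let $L\subset G^S$ be the connected subgroup with Lie algebra $\{p|_S\colon p\in\fl\}$. For every $(l_i)_{i\in S}\in L$, there exist $x_n\in G$ such that
$$
\gamma_n(i)x_n\gamma_n(i)\inv\Gamma\longrightarrow l_i\Gamma\quad\text{for all }i\in S.
$$
\end{lemma}

\begin{proof}
The group $L$ is rational, so $\Lambda=L\cap\Gamma^S$ is a lattice in it. For almost all $n$,
$$
H_n=\bigl\{(\gamma_n(i)x\gamma_n(i)\inv)_{i\in S}\colon x\in G\bigr\}
$$
is a connected subgroup of $L$. Let $\chi\colon L\to\T$ be a nontrivial continuous homomorphism vanishing on $\Lambda$. The kernel of its differential pulls back to a proper rational subalgebra of $\fl$, which cannot contain $\fw$. Hence $\chi$ is nontrivial on $H_n$ for almost all $n$.

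A connected Lie group is not a finite union of proper closed subgroups. By the theorem above, for each $\eta>0$ the image of $H_n$ is therefore $\eta$-dense in $L/\Lambda$ for almost all $n$.
\end{proof}

\subsection{Reduction to rigidity}

\begin{definition}
A pair is \emph{rigid} if $g_n=\ve_n\gamma_n$ in $P$, with $\ve_n\to1$ and $\gamma_n$ divisible.
\end{definition}

\begin{proposition}
\label{prop:rigid}
Let $|S|=s+1\geq2$ and let $(\fg,A)$ be an $S$-reduced pair of step at most $t$. If $d\geq d(s)$ or $d\geq\max(s,t-1)$, then the pair is rigid.
\end{proposition}

The proof of this proposition occupies the remaining sections. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{th:main}]
A filter is the intersection of the ultrafilters that contain it. It thus suffices to show that $N_S(U)\in\omega$, where $d$ has one of the two stated values.

A minimal $t$-step nilsystem is isomorphic to the closed orbit of the base point $e_Y$ under a translation of a nilmanifold $Y=G/\Gamma$, where $G$ is connected, simply connected, and of step at most $t$ (see~\cite[Section~1.11]{L1} and~\cite[Chapter~10]{HK2}). Write this translation as $\exp A$, and replace $\fg$ by the smallest rational subalgebra containing $A$. Then $(\fg,A)$ is a pair. The flow $\exp(rA)$ is minimal on the torus $G/[G,G]\Gamma$, and hence on $Y$ by~\cite{AGH}. It follows that
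\begin{equation}
\label{eq:flow}
Y=\bigcup_{0\leq r\leq1}\exp(rA)X,
\end{equation}
since the right hand side is closed and invariant under the flow.

Choose a lattice of $P$ whose elements map $S$ into $\Gamma$, and a factorization for this lattice. Let $\ve=\lim\ve_n$ and $I=\exp\ii_S$. By Lemma~\ref{lem:reduced} and Proposition~\ref{prop:rigid}, the pair $\fg/\ii_S$ is rigid. So, for $i\in S$, the image of $g_n(i)$ in $G/I\Gamma$ tends to the base point. This says that $\ve(i)\in I\Gamma=\Gamma I$. Choose $l_i\in I$ with $\ve(i)l_i\in\Gamma$. As $I^S\subset L$, Lemma~\ref{lem:dense} gives $x_n\in G$ such that
$$
\exp(inA)x_n\Gamma=\ve_n(i)\,\gamma_n(i)x_n\gamma_n(i)\inv\Gamma\longrightarrow\ve(i)l_i\Gamma=e_Y\qquad(i\in S).
$$
By~\eqref{eq:flow}, we can write $x_n\Gamma=\exp(r_nA)y_n$ with $y_n\in X$ and $r_n\in[0,1]$. Let $r=\lim r_n$. For every $i\in S$, the sequence $T^{in}y_n$ tends to $y=\exp(-rA)e_Y$, and in particular $y\in X$. By minimality, $T^ky\in U$ for some $k$. Then $T^{in}T^ky_n\in U$ for all $i\in S$ and almost all $n$, and so $N_S(U)\in\omega$.
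\end{proof}

\section{Lifting rigidity through the center}
\label{sec:lift}

\subsection{A criterion for rigidity}

\begin{definition}
A pair is \emph{almost rigid} if
\begin{equation}
\label{eq:almost}
g_n=\ve_n\exp(\zeta_n)\gamma_n
\end{equation}
in $P$, with $\ve_n\to1$, $\gamma_n$ divisible, and $\zeta_n\in\fp\cap\fz[j]$.
\end{definition}

If $\fg/\fz$ is rigid, then $\fg$ is almost rigid: lift the logarithms of the two factors to $\fp$ by a rational linear section. A decomposition~\eqref{eq:almost} projects to one for every quotient pair.

\begin{notation}
For an almost rigid pair, $\ve_n$, $\zeta_n$, and $\gamma_n$ are always as in~\eqref{eq:almost}. Splitting $\zeta_n$ into a bounded part and a lattice part gives a factorization, and we use it to define $\fw$ and $\fl$. Since $\zeta_n$ is central, we have
\begin{equation}
\label{eq:Phi}
\Phi_n=\Ad(\gamma_n)=E_ne^{nj\alpha},\quad\text{where }E_n=\Ad(\ve_n\inv)\to\id.
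\end{equation}
For rational $x\in\fg$, the sequence $\Phi_nx-x$ is divisible. So is the logarithmic derivative
$$
M_n=(\partial\gamma_n)\gamma_n\inv=\sum_{k\geq0}\frac{(\ad\log\gamma_n)^k}{(k+1)!}\,\partial\log\gamma_n\in\fq.
$$
We put $m_n=M_n(0)$; this is the coefficient of $j$ in $\log\gamma_n$.
\end{notation}

Differentiating $\gamma_n=\exp(-\zeta_n)\ve_n\inv g_n$, and using $E_nA=\Phi_nA$, we obtain
\begin{equation}
\label{eq:M}
M_n=n\Phi_nA-\partial\zeta_n+o(1).
\end{equation}

\begin{lemma}
\label{lem:basic}
Let $(\fg,A)$ be almost rigid. Then:
\begin{enumerate}
\item\label{it:b1} $\fg\subset\fw$, and $M_n\in\fw+\fz[j]$ for almost all $n$;
\item\label{it:b2} $\partial\fl\subset\fl$;
\item\label{it:b3} if $|S|=s+1$, then $\alpha^s\fg\subset\ii_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational $x$, the divisible sequence $\Phi_nx-x$ is at bounded distance from $\fw$. It lies in $\fw$ by Lemma~\ref{lem:div}, and so $x\in\fw$. The assertion about $M_n$ follows in the same way from~\eqref{eq:M}.

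For $x\in\fg$, we now have $\partial(\Phi_nx)=[M_n,\Phi_nx]\in\fl$. So the rational subalgebra $\{p\in\fl\colon\partial p\in\fl\}$ contains $\fw$, and it equals $\fl$.

For~\eqref{it:b3}, we pass to the quotient and assume that $\ii_S=0$. If $\alpha^s\neq0$, take $k\geq s$ and $x\in\fg$ such that $\alpha^{k+1}=0$ and $z=\alpha^kx\neq0$. By~\eqref{eq:Phi},
$$
n^{-i}\,\Phi_n\alpha^{k-i}x\longrightarrow j^iz/i!\qquad(0\leq i\leq s).
$$
These limits belong to $\fl$. Lemma~\ref{lem:reduced}\eqref{it:red1} gives $z\in\ii_S$, a contradiction.
\end{proof}

Part~\eqref{it:b3} is the counterpart of the dilation argument in~\cite[Section~4.3]{HKM}. The next lemma is where the step $d$ enters.

\begin{lemma}
\label{lem:criterion}
An almost rigid pair with $\fw\cap j^d\fz[j]=0$ is rigid.
\end{lemma}

\begin{proof}
Let $\fp'$ be the quotient of $\fp$ by its ideal $\fp\cap j^{d+1}\fg[j]$. The group $P'=\exp\fp'$ has step at most $d$. By the choice of $\omega$, for any lattice $\Delta$ of $P'$ the image of $g_n$ can be written as $\ve'_n\gamma'_n$, with $\ve'_n\to1$ and $\gamma'_n\in\Delta$. The same holds for any smaller lattice, and by discreteness the two choices of $\gamma'_n$ agree for almost all $n$. Thus $\gamma'_n$ is divisible.

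In $P'$ we have $\exp(\zeta_n)=(\ve_n\inv\ve'_n)(\gamma'_n\gamma_n\inv)$. Since $\zeta_n$ is central, its image in $\fp'$ is the sum of the logarithms of these two factors. This image is therefore a divisible sequence plus $o(1)$. By~\eqref{eq:M}, the same is true of the image of $\partial\zeta_n$ in $\fq/\fw$.

By hypothesis, the rational linear map
$$
\fp\cap\fz[j]\longrightarrow\fp'\times(\fq/\fw),\qquad\zeta\longmapsto(\zeta,\partial\zeta)
$$
is injective. Applying a rational left inverse, we find that $\zeta_n$ is a divisible sequence in $\fp\cap\fz[j]$ plus $o(1)$. These two terms can be absorbed into $\gamma_n$ and $\ve_n$.
\end{proof}

\subsection{A filtration}

Assume that $(\fg,A)$ is almost rigid and $S$-reduced, with $|S|=s+1$. For $1\leq a\leq s$, define
$$
\fc_a=\bigcap_{S'\subset S,\ |S'|=a+1}\ii_{S'},
$$
and put $\fc_a=0$ for $a>s$. These rational ideals decrease with $a$, and $\fc_s=0$.

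\begin{lemma}
\label{lem:filtration}
For all $a,b\geq1$, we have $\alpha^a\fg\subset\fc_a$ and $[\fc_a,\fc_b]\subset\fc_{a+b}$. Moreover, $\fg_2\subset\fc_1$.
\end{lemma}

\begin{proof}
The first inclusion follows from Lemma~\ref{lem:basic}\eqref{it:b3}, and the last one then follows from~\eqref{eq:derived}.

Let $x\in\fc_a$ and $y\in\fc_b$. Let $S'\subset S$ have $\min(a+b,s)+1$ elements, and let $i\in S'$. Write $S'\setminus\{i\}=S_1\cup S_2$ with $|S_1|\leq a$ and $|S_2|\leq b$. There exist $p,q\in\fl$ with $p(i)=x$, $q(i)=y$, $p|_{S_1}=0$, and $q|_{S_2}=0$. Their bracket equals $[x,y]$ at $i$ and vanishes on $S'\setminus\{i\}$. Thus $[x,y]\in\ii_{S'}$.
\end{proof}

\section{Progressions of length at most four}
\label{sec:four}

\subsection{Two and three points}

\begin{lemma}
\label{lem:three}
Let $(\fg,A)$ be almost rigid and $S$-reduced. If $|S|=2$, then every element of $\fl$ is constant. If $|S|=3$, then every element of $\fl$ has degree at most $1$.
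\end{lemma}

\begin{proof}
If $|S|=2$, then $\fg_2\subset\fc_1=0$, and so $\fq=\fg$.

Let $|S|=3$. Then $\alpha^2=0$, and $n\inv\Phi_nx\to j\alpha x$ for each $x\in\fg$. Since $\fg\subset\fl$, the set $\{z\in\fg\colon jz\in\fl\}$ is a rational ideal. It contains $\alpha\fg$, and so $j\fg_2\subset\fl$ by~\eqref{eq:derived}. If $p\in\fl$ had degree $D\geq2$, then $\fl$ would contain
$$
\partial^{D-2}p=j^2z+jz'+z'',\qquad z,z'\in\fg_2,\quad z\neq0.
$$
It would then contain $z$, $jz$, and $j^2z$, contradicting Lemma~\ref{lem:reduced}\eqref{it:red1}.
\end{proof}

\subsection{Four points}

Here we bound the order of vanishing directly. The key point is that $\ve_n$, which is only assumed to tend to $1$, acts on $\alpha^2\fg$ as the identity up to $O(1/n)$.

\begin{proposition}
\label{prop:four}
Let $(\fg,A)$ be almost rigid and $S$-reduced, with $|S|=4$. Then $B\fl\subset\fl$ and $\fl\cap j^3\fg[j]=0$.
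\end{proposition}

\begin{proof}
We have $\alpha^3=0$. Let $\fa$ be the ideal generated by $\alpha^2\fg$; it need not be rational. By Lemma~\ref{lem:filtration}, $\fa\subset\fc_2$ and $[\fg_2,\fa]=0$. In particular, the restrictions to $\fa$ of the operators $\ad v$, $v\in\fg$, commute. Let $\theta_n$ be the coefficient of $j$ in $\log\ve_n$, and let $\Theta_n$ be the restriction of $\ad\theta_n$ to $\fa$. Then $\Theta_n\to0$. The other coefficients of $\log\ve_n$ lie in $\fg_2$, and so
$$
E_nz=e^{-j\Theta_n}z\qquad(z\in\fa).
$$
For $x\in\fg$ and $z=\alpha^2x$, formula~\eqref{eq:Phi} gives
\begin{equation}
\label{eq:quadratic}
E_nx+njE_n\alpha x+\tfrac12n^2j^2e^{-j\Theta_n}z=\Phi_nx\in\fl.
\end{equation}
Dividing by $n^2$ and passing to the limit, we get $j^2z\in\fl$. Taking brackets with constants and differentiating yields
\begin{equation}
\label{eq:a}
\fa+j\fa+j^2\fa\subset\fl.
\end{equation}

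We claim that
\begin{equation}
\label{eq:Theta}
\norm{\Theta_n}=O(1/n).
\end{equation}
For a polynomial $f$, let $\delta(f)$ be the coefficient of $j^3$ in the polynomial of degree at most $3$ that agrees with $f$ on $S$. If $f\in\fl\cap\fa[j]$, then $\delta(f)\in\fa$, and by~\eqref{eq:a} the polynomial $j^3\delta(f)$ agrees on $S$ with an element of $\fl$. By~\eqref{eq:a} again and Lemma~\ref{lem:reduced}\eqref{it:red1}, $\delta(f)=0$. It follows that on any finite dimensional subspace of $\fa[j]$,
$$
\norm{\delta(f)}=O\bigl(\dist(f,\fl)\bigr).
$$
We apply this to $f=j^2e^{-j\Theta_n}z$ with $z=\alpha^2x$. By~\eqref{eq:quadratic}, $\dist(f,\fl)=O(1/n)$. On the other hand, $\delta(j^2)=0$ and $\delta(j^3)=1$, so that
$$
\delta(f)=-\bigl(\id+O(\norm{\Theta_n})\bigr)\Theta_nz.
$$
Hence $\Theta_nz=O(1/n)$ for every $z\in\alpha^2\fg$. The vectors $\ad v_1\cdots\ad v_k\,z$, with $k\geq0$ and $z\in\alpha^2\fg$, span $\fa$, and $\Theta_n$ commutes with each $\ad v_i$ on $\fa$. This proves~\eqref{eq:Theta}.

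Now let $x$ be rational and put $z=\alpha^2x$. Since $\alpha z=0$, we have $\Phi_nz=E_nz$. Expanding $E_nx=\Phi_ne^{-nj\alpha}x$ and applying $B$, we obtain
$$
B(\Phi_nx)=B(E_nx)+n\Phi_n\alpha x-\tfrac12n^2je^{-j\Theta_n}z.
$$
The first term on the right is bounded, and the second belongs to $\fl$. By~\eqref{eq:Theta},
$$
je^{-j\Theta_n}z=jz-j^2\Theta_nz+O(n^{-2}),
$$
so the third is at bounded distance from $\fl$ by~\eqref{eq:a}. The sequence $B(\Phi_nx)=B(\Phi_nx-x)$ is divisible, and Lemma~\ref{lem:div} shows that it lies in $\fl$. The identity
$$
B[p,q]=[Bp,q]+[p(0),Bq]
$$
shows that $\{p\in\fl\colon Bp\in\fl\}$ is a rational subalgebra. It contains $\fw$, and so $B\fl\subset\fl$.

Finally, suppose that $j^3q\in\fl$ with $q\in\fg[j]$. Applying $B$ repeatedly, we see that $fq\in\fl$ for every real polynomial $f$ of degree at most $3$. As $\partial\fl\subset\fl$, the space $\fl$ is invariant under translations of the variable. So every translate of $q$ has the same property. Taking for $f$ the Lagrange polynomials of $S$, we conclude that every value of $q$ belongs to $\ii_S$. Thus $q=0$.
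\end{proof}

\section{Progressions of arbitrary length}
\label{sec:long}

\subsection{Ideals that commute with the derived algebra}

For larger $S$, we prove invariance under $B$ only for certain subspaces of $\fl$. The estimate~\eqref{eq:Theta} is replaced by the algebraic form of Sard's Theorem: a polynomial map is constant on any irreducible variety on which its differential vanishes.

\begin{lemma}
\label{lem:sard}
Let $(\fg,A)$ be almost rigid and $S$-reduced, with $|S|=s+1\geq2$. If $\fn$ is an ideal with $[\fg_2,\fn]=0$, then $(\ad m_n)^{2s-1}\fn=0$ for almost all $n$.
\end{lemma}

\begin{proof}
The restrictions to $\fn$ of the operators $\ad v$ commute, and $\Phi_nz=e^{j\ad m_n}z$ for $z\in\fn$. We use a subscript $\CC$ for complexification.

Let $V$ be the smallest algebraic subset of $\fg_\CC$ containing $m_n$ for almost all $n$. It exists by the Noetherian property, and it is irreducible because $\omega$ is an ultrafilter. By minimality, its rational points are Zariski dense, so it is defined by polynomials with rational coefficients. If $f$ is such a polynomial vanishing on $V$, then $-f(0)=f(m_n)-f(0)$ is both constant and divisible, and hence is zero. Thus $0\in V$.

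Let $\fu$ be the complex span of the polynomials $e^{j\ad m}z$, with $m\in V$ and $z\in\fn_\CC$. The condition $e^{j\ad m}\fn_\CC\subset\fl_\CC$ is algebraic in $m$ and holds for almost all $m_n$. Therefore $\fu\subset\fl_\CC$. Clearly $\partial\fu\subset\fu$.

We claim that $B\fu\subset\fu$. Fix $z\in\fn_\CC$, and consider the polynomial map
$$
\Psi(m)=B\bigl(e^{j\ad m}z\bigr)\bmod\fu\qquad(m\in\fg_\CC).
$$
By commutativity, its derivative at $m$ in the direction $v$ is the class of
$$
B\bigl(je^{j\ad m}[v,z]\bigr)=e^{j\ad m}[v,z].
$$
This class is zero whenever $m\in V$. So $\Psi$ is constant on the smooth locus of $V$, which is connected and dense, and hence on $V$. Since $\Psi(0)=0$, the claim follows.

Suppose that $p=\sum_kj^kp_k\in\fu$ has degree $D\geq2s-1$, and put $r=D-s\geq s-1$. For $0\leq a\leq r$, the space $\fu$ contains
$$
\partial^aB^{r-a}p=\sum_{i=0}^s(i+1)(i+2)\cdots(i+a)\,j^ip_{r+i}.
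$$
It therefore contains $\sum_{i=0}^sc(i)j^ip_{r+i}$ for every polynomial $c$ of degree at most $r$. Take $c(i)=\prod_{k=1}^{s-1}(i-k)$. Only the terms $i=0$ and $i=s$ remain. Since constants belong to $\fl_\CC$, we get $j^sp_D\in\fl_\CC$, and differentiation gives $j^ip_D\in\fl_\CC$ for $0\leq i\leq s$. By Lemma~\ref{lem:reduced}\eqref{it:red1}, the real and imaginary parts of $p_D$ vanish, a contradiction.

Thus $e^{j\ad m}z$ has degree at most $2s-2$ for all $m\in V$ and $z\in\fn$.
\end{proof}

\subsection{Bounding the degree}

\begin{proposition}
\label{prop:degree}
Let $(\fg,A)$ be almost rigid and $S$-reduced, with $|S|=s+1\geq3$. Then every element of $\fw$ has degree at most $s^2+2s-6$.
\end{proposition}

\begin{proof}
Let $1\leq a\leq s-1$. If $S'\subset S$ has $a+2$ elements, then $[\fg_2,\fc_a]\subset\fc_{a+1}\subset\ii_{S'}$ by Lemma~\ref{lem:filtration}. We apply Lemma~\ref{lem:sard} to the image of $\fc_a$ in the $S'$-reduced pair $\fg/\ii_{S'}$. Intersecting over $S'$, we get
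\begin{equation}
\label{eq:layer}
(\ad m_n)^{2a+1}\fc_a\subset\fc_{a+1}\quad\text{for almost all }n.
\end{equation}

Write $\deg_ap$ for the degree of the image of $p$ in $(\fg/\fc_{a+1})[j]$, and put $h(a)=a^2+4a-3$. For $1\leq c\leq a-1$, we have
\begin{equation}
\label{eq:h}
h(c)+h(a-c)\leq h(1)+h(a-1)=h(a)-2a-1.
\end{equation}
We prove the following two statements by induction on $a\in\{1,\dots,s-1\}$:
\begin{itemize}
\item[$(\mathrm I_a)$] for almost all $n$, we have $\deg_a\Phi_ny\leq h(a)-b$ whenever $1\leq b\leq a$ and $y\in\fc_b$;
\item[$(\mathrm{II}_a)$] $\deg_ap\leq h(a)$ for every $p\in\fw$.
\end{itemize}
Since $\fc_s=0$ and $h(s-1)=s^2+2s-6$, the proposition is $(\mathrm{II}_{s-1})$.

Lemma~\ref{lem:three}, applied to each $\fg/\ii_{S'}$ with $S'\subset S$ and $|S'|=3$, gives $\deg_1p\leq1$ for all $p\in\fl$. As $h(1)=2$, both statements hold for $a=1$. Let $a\geq2$ and assume that they hold for all smaller indices.

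\smallskip
\emph{Proof of $(\mathrm I_a)$.} Let $1\leq b\leq a$, $y\in\fc_b$, and $p=\Phi_ny\in\fc_b[j]$. By Lemma~\ref{lem:basic}\eqref{it:b1}, there is $\mu=\sum_ij^i\mu_i\in\fw$ with $\ad\mu=\ad M_n$. For $i\geq1$, we have $\mu_i\in\fg_2\subset\fc_1$. The equation $\partial p=[\mu,p]$ reads
\begin{equation}
\label{eq:recursion}
(k+1)p_{k+1}=[m_n,p_k]+\sum_{i=1}^k[\mu_i,p_{k-i}].
\end{equation}
Put $K=h(a)-b-2a-1$, which is nonnegative, and let $k>K$.

Each bracket $[\mu_i,p_{k-i}]$ in the sum lies in $\fc_{a+1}$. This is clear if $\mu_i\in\fc_{a-b+1}$. Otherwise, $\mu_i\in\fc_c\setminus\fc_{c+1}$ for some $c$ with $1\leq c\leq a-b$. Then $i\leq h(c)$ by $(\mathrm{II}_c)$, and~\eqref{eq:h} gives
$$
k-i>K-h(c)\geq h(a-c)-b.
$$
By $(\mathrm I_{a-c})$, we have $p_{k-i}\in\fc_{a-c+1}$, and the bracket again lies in $\fc_{a+1}$.

Moreover, $p_{K+1}\in\fc_a$. This is clear if $b=a$, and otherwise it follows from $(\mathrm I_{a-1})$, because $K\geq h(a-1)-b$. By~\eqref{eq:recursion}, for every $r\geq0$ the coefficient $p_{K+1+r}$ is congruent modulo $\fc_{a+1}$ to a multiple of $(\ad m_n)^rp_{K+1}$. By~\eqref{eq:layer}, it belongs to $\fc_{a+1}$ when $r>2a$. Hence $\deg_ap\leq K+1+2a=h(a)-b$.

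\smallskip
\emph{Proof of $(\mathrm{II}_a)$.} Let $x\in\fg$ be rational. Expanding $E_nx=\Phi_ne^{-nj\alpha}x$ gives
$$
\Phi_nx-E_nx=-\sum_{b\geq1}\frac{(-nj)^b}{b!}\,\Phi_n\alpha^bx.
$$
Since $\alpha^bx\in\fc_b$, the terms with $b>a$ vanish modulo $\fc_{a+1}$. By $(\mathrm I_a)$, the others have $\deg_a$ at most $h(a)$. So the divisible sequence $\Phi_nx-x$ stays at bounded distance from the rational subspace $\{p\in\fq\colon\deg_ap\leq h(a)\}$. By Lemma~\ref{lem:div}, this subspace contains $\Phi_nx$ for almost all $n$. Letting $x$ run over a rational basis of $\fg$, we see that it contains $\fw$.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We use induction on $\dim\fg$, the case $\fg=0$ being trivial. By Lemma~\ref{lem:reduced}\eqref{it:red3} and the induction hypothesis, $\fg/\fz$ is rigid, and so $\fg$ is almost rigid. By Lemma~\ref{lem:criterion}, it remains to check that $\fw\cap j^d\fz[j]=0$.

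If $d\geq d(s)$, this follows from Lemma~\ref{lem:three} for $s\leq2$, from Proposition~\ref{prop:four} for $s=3$, and from Proposition~\ref{prop:degree} for $s\geq4$.

Suppose that $d\geq\max(s,t-1)$. Elements of $\fq$ have degree at most $t-1\leq d$, so an element of $\fw\cap j^d\fz[j]$ has the form $j^dz$. By differentiation, $z,jz,\dots,j^sz\in\fl$. Thus $z\in\ii_S=0$.
\end{proof}

\subsection{The optimal step}

Let $d^*(s)$ be the least $d$ such that $N_{\{0,\dots,s\}}(U)$ is a \NB{d} set for every nonempty open subset $U$ of every minimal nilsystem. Theorem~\ref{th:main} shows that this number is finite, that $d^*(s)=s$ for $s\leq3$, and that
$$
s\leq d^*(s)\leq s^2+2s-5\qquad(s\geq4).
$$
The proof of~\eqref{eq:Theta} uses the fact that quadratic polynomials have codimension one among the functions on $S$, and so it does not extend to five points. The quadratic bound arises because~\eqref{eq:layer} costs about $2a$ degrees at the $a$-th step of the filtration. We do not know whether these losses can accumulate.

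\begin{question}
Is $d^*(4)=4$? Is $d^*(s)=O(s)$?
\end{question}

\end{document}
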